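\documentclass[11pt]{amsproc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\DeclareMathOperator{\Lit}{Lit}
\DeclareMathOperator{\lab}{lab}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\se}{\subseteq}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defin}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title[Littlewood exponents and Dehn filling]{Littlewood exponents and Dehn filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Gerasimova, Gruber, Monod and Thom used Ramanujan graphs and graphical small cancellation over hyperbolic groups to produce a group $\Lambda$ whose \emph{Littlewood exponent} satisfies $1<\Lit(\Lambda)<\infty$. We give a simpler construction, based on a greedily chosen graph, a union bound and the qualitative Dehn filling theorem.

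We also give short direct proofs of their two general results on which the example depends: the exponent detects amenability, and it is determined by the asymptotics of Cheeger constants.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
Call a group $\Gamma$ \textbf{unitarisable} if each of its uniformly bounded representations on a Hilbert space is similar to a unitary one. Amenable groups have this property, and in 1950 Dixmier~\cite{Dixmier} asked whether they are the only ones. A positive answer was recently announced in~\cite{OpenAI}; we shall not use it.

A classical tool for this question is the space $T_1(\Gamma)$ of \textbf{Littlewood functions}. A function $f\colon\Gamma\to\CC$ belongs to it if one can write $f(x^{-1}y)=f_1(x,y)+f_2(x,y)$ with
\begin{equation}\label{eq:T1}
\sup_x\sum_y|f_1(x,y)|+\sup_y\sum_x|f_2(x,y)|<\infty.
\end{equation}
By work of Bo\.zejko--Fendler~\cite{BF} and Wysocza\'nski~\cite{Wys}, this space equals $\ell^1(\Gamma)$ precisely when $\Gamma$ is amenable, lies in $\ell^2(\Gamma)$ when $\Gamma$ is unitarisable, and lies in no $\ell^p(\Gamma)$ with $p<\infty$ when $\Gamma$ has a non-abelian free subgroup. This led Gerasimova, Gruber, Monod and Thom~\cite{GGMT} to introduce the \textbf{Littlewood exponent}
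$$\Lit(\Gamma)=\inf\big\{p : T_1(\Gamma)\se\ell^p(\Gamma)\big\}.$$
Our purpose is to simplify the proof of their theorem that it takes a value other than $0$, $1$ and~$\infty$.

\begin{theorem}[{\cite[Thm.~1.6]{GGMT}}]\label{thm:main}
Some group $\Lambda$ satisfies $1<\Lit(\Lambda)<\infty$.
\end{theorem}

As in~\cite{GGMT}, the group is a direct limit of hyperbolic Kazhdan groups. The two inequalities come from two general facts, which we reprove as well. For a non-empty finite symmetric set $S\se\Gamma$, let $h(\Gamma,S)=\inf_F|\partial_SF|/|F|$ be the \textbf{Cheeger constant}, where $F\se\Gamma$ is finite and non-empty and $\partial_S F$ is its edge-boundary. Put
$$e(\Gamma,S)=1-\frac{h(\Gamma,S)}{|S|}\kern5mm\text{and}\kern5mm\eta(\Gamma)=-\liminf_S\frac{\ln e(\Gamma,S)}{\ln|S|},$$
the sets $S$ being directed by inclusion.

\begin{theorem}[{\cite[Thms.~1.1 and~1.4]{GGMT}}]\label{thm:general}
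Let $\Gamma$ be an infinite group.
\begin{itemize}
\item[(i)] If $\Gamma$ is non-amenable, then $\Lit(\Gamma)>1$.
\item[(ii)] We have $\eta(\Gamma)=1-1/\Lit(\Gamma)$.
\end{itemize}
\end{theorem}

The task is thus to find a non-amenable group in which the Cayley graph of every large set $S$ has a finite subgraph of degree $|S|^\epsilon$. In~\cite{GGMT}, the sets $S$ are treated one at a time. A quotient provided by Olshanskii~\cite{Ols} makes $S$ a generating set. If its spectral radius is small, a Ramanujan graph is labelled at random by $S$ and all its cycles are killed. This uses the estimates of Arzhantseva--Delzant~\cite{AD} for Gromov's random groups~\cite{Gromov}, matched against the constants of Coulon's small cancellation theorem~\cite{Coulon}. Finally, the proof of that theorem is revisited to identify the image of the graph and count its edges.

We keep the induction and the random labelling, and simplify the rest as follows.
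\begin{itemize}
\item We kill only a deep finite index subgroup of the fundamental group of the graph. It is then enough that this fundamental group be quasi-convex and malnormal. There are no small cancellation constants to meet and no pieces to measure. Malnormality concerns only bi-infinite paths, for which there is a short argument.
\item We use the \emph{minimal} degree instead of the average degree. It survives in every quotient in which $S$ remains injected, so we need not know how the graph sits in the quotient.
\item A greedy choice replaces the Ramanujan graphs, and adding a fixed generating set to $S$ replaces Olshanskii's theorem.
\end{itemize}

One deep result on quotients remains: the Dehn filling theorem of Osin~\cite{Osin} and Groves--Manning~\cite{GM08}, with its published complements on torsion (Proposition~\ref{prop:filling}). It belongs to the same circle of ideas as small cancellation, but we need only its qualitative statement. Apart from it, we use textbook facts, and no result of~\cite{GGMT} or~\cite{AD}.

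Several ideas are borrowed. Controlling random labels through the spectral radius is due to Gromov, and Lemma~\ref{lem:graph} below is a counterpart of~\cite[Lemmas~5.7 and~5.8]{AD}. Dehn filling was used to make quasi-convex subgroups finite by Agol--Groves--Manning~\cite[Appendix]{Agol}. For malnormality of subgroups generated by a fixed number of random elements, see~\cite{AH}.

\section{Preliminaries}
Throughout, $S$ denotes a non-empty finite symmetric subset of the group at hand.

\subsection{Degeneracy and spectral radius}
For $x\in F\se\Gamma$, write $\deg_F(x)=|\{s\in S: xs\in F\}|$. The \textbf{degeneracy} of the Cayley graph is
$$D(\Gamma,S)=\max_F\,\min_{x\in F}\,\deg_F(x)\ \geq 1,$$
where $F$ runs over the non-empty finite subsets of $\Gamma$. Replacing $F$ by its image, we see that
\begin{equation}\label{eq:quot}
D(\pi(\Gamma),\pi(S))\geq D(\Gamma,S)\kern5mm\text{for every homomorphism $\pi$ that is injective on $S$.}
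\end{equation}
It is equally clear that
\begin{equation}\label{eq:add}
D(\Gamma,S)\leq D(\Gamma,S\cup S')\leq D(\Gamma,S)+|S'|.
\end{equation}

Let $\mu=\one_S/|S|$. The \textbf{spectral radius} $\rho(\Gamma,S)$ is the norm of the self-adjoint operator of convolution by $\mu$ on $\ell^2(\Gamma)$. In particular $\mu^{*n}(g)\leq\rho(\Gamma,S)^n$ for all $g$ and $n$.

\subsection{Littlewood functions}
The infimum of~\eqref{eq:T1} over all decompositions is a complete norm $\|f\|_{T_1}$ on $T_1(\Gamma)$. Summing a decomposition over $F\times F$ gives
\begin{equation}\label{eq:sum}
\sum_{x,y\in F}|f(x^{-1}y)|\leq|F|\,\|f\|_{T_1}
\end{equation}
for all finite $F\se\Gamma$. The next lemma collects standard consequences of orienting the edges of a graph; compare~\cite{Var} and~\cite{DM}.

\begin{lemma}\label{lem:orient}
With $D=D(\Gamma,S)$, we have
$$\rho(\Gamma,S)\leq2\sqrt{D/|S|},\kern8mm \|\one_S\|_{T_1}\leq 2D,\kern8mm D\leq|S|\,e(\Gamma,S)\leq2D.$$
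\end{lemma}

\begin{proof}
There is a kernel $a\colon\Gamma\times\Gamma\to\{0,1\}$ with row sums at most $D$ such that
$$a(x,y)\leq\one_S(x^{-1}y)\leq a(x,y)+a(y,x).$$
Indeed, by compactness it suffices to find it on a finite set $F$. Choose $x\in F$ with $\deg_F(x)\leq D$, set $a(x,y)=1$ for $y\in F\cap xS$, remove $x$ from $F$ and repeat.

The column sums of $a$ are at most $|S|$, so $a$ has norm at most $\sqrt{D|S|}$ on $\ell^2(\Gamma)$ by Cauchy--Schwarz. This gives the first inequality. For the second, take $f_1=a$. For the last, note that $|S|\,e(\Gamma,S)$ is the supremum over $F$ of the average of $\deg_F$, and use~\eqref{eq:sum}.
\end{proof}

\subsection{Quasi-geodesics}
Suppose that the Cayley graph of a group $G$ is $\delta$-hyperbolic, with word metric $d$ and word length $|\cdot|$. The local-to-global principle for quasi-geodesics and the Morse lemma~\cite[Ch.~3]{CDP} take the following form.

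\begin{lemma}\label{lem:morse}
There is an absolute integer $C\geq1$ with the following property. Let $m\geq\delta$ be a positive integer, and consider sequences $(y_i)_{i\in\ZZ}$ in $G$ with $d(y_i,y_{i+1})\leq1$ and
$$d(y_i,y_j)\geq|i-j|/12-m\kern5mm\text{whenever }|i-j|\leq Cm.$$
\begin{itemize}
\item[(a)] Each of them satisfies $|i-j|\leq C\big(d(y_i,y_j)+m\big)$ for all $i,j$.
\item[(b)] If two of them are at finite Hausdorff distance, then this distance is at most $Cm$.
\end{itemize}
\end{lemma}

The constant is absolute because, once the metric is divided by $m$, the space is $1$-hyperbolic and $t\mapsto y_{\lfloor mt\rfloor}$ is a $(12,2)$-quasi-geodesic on every interval of length $C-1$.

\section{The Littlewood exponent}
\subsection{Amenability}
Like the argument of Thom~\cite{Thom} quoted in~\cite{GGMT}, ours starts from powers of the Markov operator. Summing them produces the required function directly.

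\begin{proof}[Proof of Theorem~\ref{thm:general}(i)]
By Kesten's criterion~\cite{Kesten}, there is $S$ with $\rho=\rho(\Gamma,S)<1$. Choose $1<z<w<1/\rho$ and set
$$f=\sum_{n\geq0}z^n\mu^{*n},\kern8mm u=\sum_{n\geq0}w^n\mu^{*n}.$$
Both functions are symmetric, and they are positive exactly on $\langle S\rangle$. Copy $u$ to the other left cosets of $\langle S\rangle$ by left translation, so that it is positive everywhere. We have $u*\mu\leq u/w$, and hence $u*f\leq\kappa u$ for $\kappa=(1-z/w)^{-1}$.

Let $f_1(x,y)$ be $f(x^{-1}y)$ if $u(y)\geq u(x)$, and $0$ otherwise. Then $\sum_yf_1(x,y)\leq(u*f)(x)/u(x)\leq\kappa$. The remainder satisfies $0\leq f_2(x,y)\leq f_1(y,x)$, so $f\in T_1(\Gamma)$. On the other hand, $\mu^{*n}$ is a probability measure on at most $|S|^n$ points, and H\"older's inequality gives
$$\|f\|_p\geq z^n\|\mu^{*n}\|_p\geq\big(z\,|S|^{1/p-1}\big)^n$$
for all $n$. Thus $f\notin\ell^p(\Gamma)$ when $p>1$ is close enough to $1$.
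\end{proof}

\subsection{Isoperimetry}
\begin{prop}\label{prop:theta}
For every infinite group $\Gamma$ we have
$$\frac1{\Lit(\Gamma)}=\liminf_{|S|\to\infty}\frac{\ln D(\Gamma,S)}{\ln|S|}.$$
\end{prop}

\begin{proof}
Denote the right hand side by $\theta$, and suppose first that $0<\epsilon<\theta$. Let $f\in T_1(\Gamma)$ and $t>0$. If $S$ is contained in the symmetric set $S_t=\{g:|f(g)|+|f(g^{-1})|\geq t\}$, then~\eqref{eq:sum}, applied to a set $F$ realising $D(\Gamma,S)$, gives $t\,D(\Gamma,S)\leq2\|f\|_{T_1}$. Since $D(\Gamma,S)\geq|S|^\epsilon$ for large $S$, we obtain $|S_t|=O(1+t^{-1/\epsilon})$. Hence $f\in\ell^p(\Gamma)$ for all $p>1/\epsilon$. This proves $1/\Lit(\Gamma)\geq\theta$.

Conversely, let $T_1(\Gamma)\se\ell^p(\Gamma)$ with $p<\infty$. Then $p\geq1$ because $\ell^1(\Gamma)\se T_1(\Gamma)$. The inclusion has some finite norm $c$ by the closed graph theorem. Lemma~\ref{lem:orient} now gives $|S|^{1/p}\leq2c\,D(\Gamma,S)$, so that $\theta\geq1/p$.
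\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(ii)]
By~\eqref{eq:add}, the limes inferior in Proposition~\ref{prop:theta} is unchanged if we only use sets $S$ containing a given finite set. It therefore agrees with the one taken along inclusion. By Lemma~\ref{lem:orient}, we may replace $D(\Gamma,S)$ by $|S|\,e(\Gamma,S)$ in it, which gives $1-\eta(\Gamma)$.
\end{proof}

\section{A group with intermediate exponent}
\subsection{The induction}
A family $(P_i)$ of subgroups of $G$ is \textbf{malnormal} if $P_i\cap gP_jg^{-1}\neq1$ forces $i=j$ and $g\in P_i$. Our quotients will have torsion, which is kept under control as follows.

\begin{defin}
An infinite hyperbolic Kazhdan group is \textbf{admissible} if it has a finite malnormal family $\mathcal P$ of finite subgroups such that every non-trivial finite subgroup is conjugate into a member of $\mathcal P$.
\end{defin}

A torsion-free cocompact lattice in ${\rm Sp}(2,1)$ is admissible, with $\mathcal P$ empty. We refer to~\cite{BHV} for its property~(T). Recall also that property~(T) passes to quotients, forces the abelianisation to be finite, and rules out amenability for infinite groups.

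With $C$ as in Lemma~\ref{lem:morse}, fix the absolute constant $A=3000\,C^3$. Here is the inductive step.

\begin{theorem}\label{thm:step}
Let $G$ be admissible and let $k\geq2$ be an integer. Suppose that $S$ generates $G$, contains $1$ and has at least $(8k)^A$ elements. Then there is an admissible quotient $\pi\colon G\to\bar G$, injective on $S$, with $D(\bar G,\pi(S))\geq k$.
\end{theorem}

The main result follows quickly from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G_0$ be admissible, with a finite symmetric generating set $X\ni1$. List the finite symmetric subsets of $G_0$ containing $X$ as $\Sigma_1,\Sigma_2,\dots$, each of them occurring infinitely often. Given a quotient $G_{n-1}$ of $G_0$, let $S_n$ be the image of $\Sigma_n$ in it and put $k_n=\lfloor|S_n|^{1/A}/8\rfloor$. If $k_n\geq2$, let $G_n$ be the quotient of $G_{n-1}$ that Theorem~\ref{thm:step} provides for $S_n$ and $k_n$. Otherwise let $G_n=G_{n-1}$.

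Let $\Lambda$ be the direct limit. If it were finite, it would be finitely presented and hence equal to some $G_n$. Thus it is an infinite Kazhdan group, and $\Lit(\Lambda)>1$ by Theorem~\ref{thm:general}(i).

Now let $S\se\Lambda$ contain the image of $X$ and have at least $16^A$ elements. It is the image of some set $\Sigma$ on our list. For large $n$ with $\Sigma_n=\Sigma$, the map $S_n\to S$ is bijective, so~\eqref{eq:quot} gives
$$D(\Lambda,S)\geq k_n=\lfloor|S|^{1/A}/8\rfloor.$$
By~\eqref{eq:add}, the assumption that $S$ contains the image of $X$ does not affect the limes inferior in Proposition~\ref{prop:theta}. Therefore $\Lit(\Lambda)\leq A$.
\end{proof}

\subsection{Dehn filling}
Theorem~\ref{thm:step} rests on two propositions. The first is quoted from the literature.

\begin{prop}\label{prop:filling}
Let $G$ be a hyperbolic group, $(P_i)$ a finite malnormal family of proper quasi-convex subgroups, and $S\se G$ finite. There is a finite set $B\se G\setminus\{1\}$ such that, for any finite index normal subgroups $N_i\lhd P_i$ avoiding $B$, the quotient $\pi\colon G\to\bar G$ by the normal closure of $\bigcup_iN_i$ has the following properties.
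\begin{itemize}
\item[(i)] The group $\bar G$ is hyperbolic, $\pi$ is injective on $S$, and $\pi(P_i)\cong P_i/N_i$.
\item[(ii)] The family $(\pi(P_i))$ is malnormal.
\item[(iii)] Each finite subgroup of $\bar G$ is conjugate into some $\pi(P_i)$ or is the image of a finite subgroup of~$G$.
\end{itemize}
\end{prop}

\begin{proof}
The group $G$ is hyperbolic relative to $(P_i)$ by~\cite[Thm.~7.11]{Bow}. (Finite subgroups can always be added to a peripheral structure, and both \cite{Osin} and~\cite{GM18} allow them.) Then (i) is~\cite[Thm.~1.1 and Cor.~1.2]{Osin}. Item~(ii) is~\cite[Prop.~3.4]{GM18}, with the bound on the order of the intersections equal to~$1$. Item~(iii) is contained in~\cite[Thm.~4.1]{GM18}; see also~\cite[\S4.2]{DG}.
\end{proof}

The second one supplies the subgroup to be filled. It is proved in the next two subsections.

\begin{prop}\label{prop:subgroup}
Let $G$, $k$ and $S$ be as in Theorem~\ref{thm:step}, and assume $D(G,S)<k$. Then $G$ has a non-trivial, free, quasi-convex, malnormal subgroup $H$ and a non-empty finite union $Y$ of cosets $Hg$ such that $\deg_Y(y)\geq k$ for all $y\in Y$.
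\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
If $D(G,S)\geq k$, take $\bar G=G$. Otherwise, let $H$ and $Y$ be as in Proposition~\ref{prop:subgroup}. Since $H$ is free, it is a proper subgroup and the family $\mathcal P\cup\{H\}$ is malnormal. Let $B$ be given by Proposition~\ref{prop:filling} for this family. Choose a prime $q$ larger than the orders of $G/[G,G]$ and of all members of $\mathcal P$. As $H$ is residually finite, it has a finite index normal subgroup $N$ avoiding $B$ such that $H/N$ maps onto $\ZZ/q\ZZ$. Fill along $N\lhd H$ and along the trivial subgroups of the members of $\mathcal P$.

The quotient $\bar G$ is a hyperbolic Kazhdan group. By (ii) and~(iii), the images of the members of $\mathcal P\cup\{H\}$ form a family as in the definition of admissibility. If $\bar G$ were finite, it would itself belong to this family. But $|\bar G|\geq q$ and $\bar G$ does not map onto $\ZZ/q\ZZ$, which excludes every member. Thus $\bar G$ is admissible.

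Finally, $\pi(Y)$ is finite because $\pi(H)$ is. All its degrees are at least $k$ because $\pi$ is injective on~$S$.
\end{proof}

\subsection{A labelled graph}
From now on we assume the hypotheses of Proposition~\ref{prop:subgroup} and give $G$ the word metric of $S$. Fix a positive integer $m$ such that the Cayley graph is $m$-hyperbolic, and put
$$L=100\,C^3m,\kern8mm\Delta=8k.$$
Thus $|S|^{m/6}\geq\Delta^{Am/6}=\Delta^{5L}$. Moreover, since $|S|\geq(4k)^3$, Lemma~\ref{lem:orient} gives $\rho(G,S)\leq|S|^{-1/3}$.

A \textbf{labelling} of a graph assigns an element of $S$ to each oriented edge, opposite orientations receiving inverse elements. The product of the labels along a path $\alpha$ is written $\lab(\alpha)\in G$. A path is \textbf{reduced} if it does not backtrack; paths of length zero are allowed.

\begin{lemma}\label{lem:graph}
There is a finite connected labelled graph $\Theta$ of girth $>L$ such that:
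\begin{itemize}
\item[(i)] at least $k$ edges leave each vertex, and their labels are distinct;
\item[(ii)] if $\alpha,\beta$ are reduced paths of length at most $L$ without a common unoriented edge, and $\alpha$ has length $n\geq m$, then $\lab(\alpha)\neq a\lab(\beta)\,b$ for all $a,b\in G$ with $|a|,|b|\leq n/12$.
\end{itemize}
\end{lemma}

\begin{proof}
We begin with a greedy construction in the manner of Erd\H os--Sachs~\cite{ES}. On a set $V$ of $2\Delta^L$ vertices, take a maximal graph with degrees at most $\Delta$ and girth $>L$. Any two vertices of degree $<\Delta$ are at distance $<L$, since otherwise we could join them. There are therefore at most $\Delta^L$ such vertices, and the graph has at least $\Delta|V|/4=2k|V|$ edges.

Label the edges independently and uniformly. For a pair $\alpha,\beta$ as in~(ii), the edges of $\alpha$ are distinct and do not occur in $\beta$. Hence $\lab(\alpha)$ has law $\mu^{*n}$ and is independent of $\lab(\beta)$. Since $1\in S$, there are at most $|S|^{n/6}$ choices for $(a,b)$. So the pair violates~(ii) with probability at most
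$$|S|^{n/6}\rho(G,S)^n\leq|S|^{-m/6}\leq\Delta^{-5L}.$$
There are at most $4\Delta^{2L}$ reduced paths of length at most $L$. Thus (ii) fails with probability at most $16\Delta^{-L}<1/2$.

Say that an edge \emph{clashes} if, at one of its ends, it has the same outgoing label as another edge. This has probability at most $2\Delta/|S|\leq1/8$. By Markov's inequality, more than half of the edges clash with probability at most $1/4$. We can therefore fix a labelling that satisfies~(ii) and has at least $k|V|$ edges that do not clash. Delete the clashing edges, and then delete vertices of degree $<k$ one at a time as long as there are any. The second process removes fewer than $k|V|$ edges, so something is left. Let $\Theta$ be a component of what remains.
\end{proof}

\subsection{Malnormality}
Let $T$ be the universal cover of $\Theta$, with its path metric $d_T$ and a base vertex. Let $\phi(x)\in G$ be the label of the path from the base vertex to the vertex $x\in T$. The map $\phi$ is $1$-Lipschitz and equivariant for the homomorphism $\lab\colon\pi_1(\Theta)\to G$. We call the image under $\phi$ of a bi-infinite geodesic of $T$ a \textbf{line}.

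Lemma~\ref{lem:graph}(ii), with $\beta$ of length zero, shows that $|\lab(\alpha)|>n/12$ for reduced paths of length $m\leq n\leq L$. Hence Lemma~\ref{lem:morse} applies to all lines and to their translates. Since $T$ has no leaves, any two of its vertices lie on a bi-infinite geodesic, and so
\begin{equation}\label{eq:qi}
d_T(x,x')\leq C\big(d(\phi(x),\phi(x'))+m\big).
\end{equation}
Put $H=\lab(\pi_1(\Theta))$, $Y=\phi(T)$ and $r=30\,C^2m$. A non-trivial deck transformation moves every vertex of $T$ by more than $L$. By~\eqref{eq:qi}, its label moves every point of $Y$ by more than $L/C-m>3r$. We may therefore identify $H$ with $\pi_1(\Theta)$, and we have
\begin{equation}\label{eq:gap}
d(y,hy)>3r\kern5mm\text{for all $y\in Y$ and $h\in H\setminus\{1\}$.}
\end{equation}

\begin{lemma}\label{lem:lines}
Let $\gamma,\gamma'$ be lines and $g\in G$. If $g\gamma$ is at finite Hausdorff distance from $\gamma'$, then there is $h\in H$ with $d(gy,hy)\leq r$ for all $y\in\gamma$.
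\end{lemma}

\begin{proof}
We first find $h$ for a single point $y=\phi(x)$ of $\gamma$. Let $x'$ be the vertex $n=12Cm$ steps after $x$ on the geodesic of $T$ defining $\gamma$. By Lemma~\ref{lem:morse}(b), there are $z,z'\in T$ such that $\phi(z)$ and $\phi(z')$ are within $Cm=n/12$ of $g\phi(x)$ and $g\phi(x')$ respectively. Then $d(\phi(z),\phi(z'))\leq14Cm$, and~\eqref{eq:qi} gives $d_T(z,z')\leq15C^2m\leq L$.

Let $\alpha$ and $\beta$ be the projections of $[x,x']$ and $[z,z']$ to $\Theta$. By construction, $\lab(\alpha)=a\lab(\beta)\,b$ with $|a|,|b|\leq n/12$. By Lemma~\ref{lem:graph}(ii), the two paths share an edge. In other words, $h[x,x']$ meets $[z,z']$ for some $h\in H$, and
$$d(gy,hy)\leq d(gy,\phi(z))+d_T(z,hx)\leq Cm+15C^2m+12Cm\leq r.$$
If $h$ and $h'$ are obtained in this way for consecutive points $y$ and $y'$ of $\gamma$, then $d(hy,h'y)\leq2r+2\leq3r$, and $h=h'$ by~\eqref{eq:gap}. Thus one element $h$ serves for the whole line.
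\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:subgroup}]
The group $H$ is free and non-trivial. It acts cocompactly on $T$, so it is quasi-convex by~\eqref{eq:qi} and has finitely many orbits in $Y$. Lemma~\ref{lem:graph}(i) gives $\deg_Y\geq k$. It remains to prove malnormality.

Suppose that $u\neq1$ and $gug^{-1}$ both lie in $H$. Let $\gamma$ and $\gamma'$ be the lines given by their axes in $T$, and consider the finite set
$$U=\{c\in G: d(cy,y)\leq r\text{ for all }y\in\gamma\}.$$
We claim that $U$ is a group. It contains $1$ and is symmetric. If $c,c'\in U$, then $cc'$ moves the points of $\gamma$ by at most $2r$. Lemma~\ref{lem:lines} provides $h\in H$ with $d(cc'y,hy)\leq r$ on $\gamma$. Then $d(y,hy)\leq3r$, so $h=1$ by~\eqref{eq:gap}. This means that $cc'\in U$, as claimed.

The element $u$ has infinite order and preserves $\gamma$, so $U$ has an infinite normaliser. In an admissible group, however, the normaliser of a non-trivial finite subgroup lies in a conjugate of a member of $\mathcal P$, by malnormality of $\mathcal P$. Hence $U=\{1\}$.

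Finally, $g\gamma$ and $\gamma'$ are both at finite Hausdorff distance from $g\langle u\rangle$. By Lemma~\ref{lem:lines}, there is $h\in H$ with $h^{-1}g\in U$. Therefore $g=h\in H$.
\end{proof}

\section{An open problem}
The bound $\Lit(\Lambda)\leq A$ is far above $2$, and we have not tried to optimise it. The question of~\cite{GGMT} whether some group has its Littlewood exponent in $(1,2]$ is not settled by this construction.

\end{document}
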